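\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true,citecolor=blue,linkcolor=blue,urlcolor=blue}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\newcommand{\dif}{\mathrm{d}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title{\textbf{The Complexity of Integrating Strongly Logconcave Densities with Local Interactions}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a subpolynomial factor, the time needed to approximate $\int_{\R^n} e^{-f}$ to relative error $\eps$ when $f$ is strongly convex and has finite-range interactions on a lattice, or on any graph of polynomial growth. If each term of $f$ involves at most $r$ variables and has bounded derivatives of orders $2$ through $s$, the answer is $n(n/\eps)^{r/s+o(1)}$ for deterministic algorithms and $n(\sqrt n/\eps)^{2r/(2s+r)+o(1)}$ for randomized ones. This holds for every fixed condition number. Earlier deterministic algorithms for general local integrands took quasi-polynomial time and needed weak interactions. We also prove the conjecture of Gamarnik and Smedira that their weakly interacting integrals, on arbitrary hypergraphs of bounded degree, can be approximated in deterministic polynomial time.
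\end{abstract}

\section{Introduction}

Marginal likelihoods in statistics and partition functions in physics are integrals of the form
\[
Z=\int_{\R^n} e^{-f(x)}\,\dif x .
\]
When $f$ is convex, Markov chain Monte Carlo approximates $Z$ in randomized polynomial time. In many applications $f$ is also a sum of terms that each involve a few nearby variables. A typical example has one variable for each site of a lattice and
\[
f(x)=\sum_v \phi_v(x_v)+\sum_{u\sim v}\psi_{uv}(x_u-x_v),
\]
with $\phi_v$ strongly convex and $\psi_{uv}$ convex. Such functions describe massive gradient fields, and posteriors in spatial statistics and imaging. We ask how fast $Z$ can be approximated for local functions of this kind, and whether randomness is needed.

Deterministic counting algorithms often work by truncating a series for $\log Z$, and two things go wrong when this is tried here. The series around a product measure diverges unless the interactions are weak. And even when it converges, its terms are integrals in about $\log n$ dimensions that are needed to accuracy $1/\mathrm{poly}(n)$, which costs $n^{\Theta(\log n)}$ on a grid.

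For the first difficulty we change the base point of the series. Two Langevin diffusions driven by the same noise contract in a norm with exponential spatial weights. From this we build a distribution $Q$, under which distant variables are exactly independent, such that $e^{-f}/Q$ is a constant times a product of local factors close to $1$. For the second difficulty we make the grid size part of the series. Fine detail in a factor has small amplitude, so the terms that survive truncation contain only a limited total amount of it. In outline, the algorithm is the following.

\bigskip
\noindent\textbf{Local integration algorithm}

\medskip
Input: the terms of $f$ and an error parameter $\eps$.
\begin{enumerate}
\item Restrict the variables to a box. Form $Q$ as a product of conditional densities, each computed on a coarse grid inside a small ball of the graph.
\item Write $e^{-f}/Q$ as a constant times local factors, and split each factor into pieces according to resolution.
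\item Expand the logarithm of the $Q$-expectation of the product. Keep the terms with few pieces and low total resolution.
\item Evaluate these terms, exactly or by sampling from $Q$. Add them to the logarithm of the constant and output the result.
\end{enumerate}

\subsection{Preliminaries}

Let $V=\{1,\dots,n\}$ and $f(x)=\sum_{a\in\cA}f_a(x_{S_a})$, where the $S_a$ are distinct nonempty subsets of $V$. The \emph{interaction graph} joins two variables if they lie in a common $S_a$. We write $\dist$ for its metric and $B(v,\rho)$ for the closed ball of radius $\rho$ around $v$.

Fix integers $r\ge1$, $s\ge2$, $D\ge 1$, $A\ge r$ and reals $0<\mu<L$. We call $f$ \emph{admissible} if:
\begin{enumerate}
\item $|S_a|\le r$ for all $a$, and $|B(v,\rho)|\le A\rho^D$ for all $v$ and all $\rho\ge1$;
\item each $f_a$ is $C^s$, and its partial derivatives of orders $2,\dots,s$ are at most $L$ in absolute value;
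\item $\nabla^2 f\succeq\mu I$ everywhere, and $\nabla f(0)=0$.
\end{enumerate}
The first condition holds for finite-range interactions on any finite subset of $\mathbb{Z}^D$. The individual terms need not be convex, and $L/\mu$ can be any constant. Each variable occurs in at most $\Delta=2^A$ terms, so the absolute row sums of $\nabla^2f$ are at most $\Lambda=\Delta rL$. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on $r,s,D,A,\mu,L$.

Placing the minimizer at the origin is only a normalization. Otherwise, gradient descent finds a point whose gradient $g$ has norm $O(\eps/\sqrt n)$ in time $O(n\log(2+n\norm{\nabla f(0)}/\eps))$. After moving the origin there, deleting the linear term changes $\log Z$ by at most $\norm g\sqrt{n/\mu}+\norm g^2/(2\mu)$. By subtracting affine functions from the terms, we also assume that $f_a(0)=0$ and $\nabla f_a(0)=0$.

An algorithm is given the sets $S_a$. A \emph{query} returns the value and gradient of one term at one point. We use the real-number model that is customary for integration: queries, arithmetic operations, comparisons, $\exp$ and $\log$ have unit cost, and a randomized algorithm may draw uniform numbers from $[0,1]$. For $0<\eps\le 1$, an \emph{$\eps$-approximation} is a number within $\eps$ of $\log Z$. A randomized algorithm must return one with probability at least $3/4$.

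\subsection{Related work}

Randomized polynomial-time algorithms for volumes and logconcave integrals go back to \cite{DFK91,AK91}; see also \cite{LV06}. With only a membership oracle, deterministic volume algorithms need exponential time \cite{BF87}. For strongly convex $f$ given as a black box, Ge, Lee and Lu proved the following bounds.

\begin{thm}[\cite{GLL20}]
If $f:\R^n\to\R$ is strongly convex and smooth with constant condition number, a randomized algorithm finds an $\eps$-approximation with $\widetilde O(n^{4/3}/\eps^2)$ evaluations of $f$ and $\nabla f$. In the worst case $n^{1-o(1)}/\eps^{2-o(1)}$ evaluations are necessary.
\end{thm}

One such evaluation takes time at least $n$. So black-box methods cannot go much below time $n^2/\eps^2$, however good the underlying sampler is.

Deterministic integration of general local integrands was studied by Gamarnik and Smedira. They consider $Z=\int_{[0,1]^n}\prod_e\Phi_e(x_e)\,\dif x$ on a hypergraph in which each variable lies in at most $\Delta$ edges and has at most $\eta$ neighbors. The potentials are differentiable and satisfy
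\begin{equation}\label{eq:GS}
c_e\le\Phi_e\le c_e\Big(1+\frac{\log(1+1/\eta)}{2\Delta}\Big),\qquad \norm{\nabla\Phi_e}\le kc_e
\end{equation}
for some $c_e>0$. Here $\Delta,\eta,k$ are constants.

\begin{thm}[{\cite[Theorem 1]{GS24}}]
If \eqref{eq:GS} holds with a constant margin in the upper bound on $\Phi_e$, then $Z$ can be approximated deterministically to relative error $O(1/n)$ in time $n^{O(\log n)}$.
\end{thm}

They conjectured that polynomial time is possible. They also asked for deterministic counterparts of Monte Carlo integration under much weaker assumptions than \eqref{eq:GS}, which on a cubic graph lets a potential vary by less than $5\%$. Barvinok \cite{Bar26} treats Gaussian and exponential integrals whose local terms are small in Lipschitz norm, again in quasi-polynomial time. Polynomial time is known for the volumes of some specific truncated polytopes \cite{BR24,GN24}. For spins with finitely many values there are general polynomial-time schemes \cite{Bar16,PR17,CFGZZ24} and subquadratic randomized ones \cite{AFFGW24}. In \cite{PR17,CFGZZ24} the exponent grows with the number of spin values, so these schemes do not stay polynomial when a continuous model is discretized.

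Several of our ingredients are classical. Decay of correlations under convexity is due to Helffer and Sj\"ostrand \cite{HS94}, and exponential weights to Combes and Thomas \cite{CT73}. Products of truncated conditional densities were introduced by Vecchia \cite{V88}. Olivieri and Picco \cite{OP90} derived convergent cluster expansions from finite-volume mixing. We prove zero-freeness by the inductions of Dobrushin \cite{D96} and Barvinok \cite{Bar16}, and truncate the logarithm as in \cite{Bar16,PR17}. Limiting the total resolution is the principle of sparse grids \cite{S63}, and sampling only the fine levels is related to multilevel Monte Carlo \cite{H01}. The lower bounds follow Bakhvalov's method \cite{Bak59}.

\subsection{Results}

Our main result is a pair of algorithms whose exponents depend neither on the condition number nor on the dimension of the lattice.

\begin{thm}\label{thm:upper}
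Let $K=\log(n/\eps)$ and $\beta=1/(2(D+1)^3)$. For admissible $f$ and $K\ge2$, an $\eps$-approximation can be computed
\begin{enumerate}
\item deterministically in time $n\,(n/\eps)^{r/s}\exp\big(O(K^{1-\beta}\log K)\big)$;
\item by a randomized algorithm in time $n\,(\sqrt n/\eps)^{2r/(2s+r)}\exp\big(O(K^{1-\beta}\log K)\big)$.
\end{enumerate}
\end{thm}

The last factor is $(n/\eps)^{o(1)}$. If the derivatives of the terms are bounded at every order $s\ge 2$, the deterministic time is $O(n(n/\eps)^\delta)$ for every $\delta>0$. Neither exponent in Theorem~\ref{thm:upper} can be improved.

\begin{thm}\label{thm:lower}
Let $n$ be a multiple of $r$ and let $n/\eps$ be sufficiently large. In the worst case over admissible $f$, finding an $\eps$-approximation takes $\Omega\big(n(n/\eps)^{r/s}\big)$ queries for a deterministic algorithm and $\Omega\big(n(\sqrt n/\eps)^{2r/(2s+r)}\big)$ queries for a randomized one.
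\end{thm}

The hard instances are products of $r$-dimensional integrals. Thus the interactions between the terms cost only a subpolynomial factor. Finally, putting the resolution into the series proves the conjecture of \cite{GS24}.

\begin{thm}\label{thm:GS}
On any hypergraph, if \eqref{eq:GS} holds with constant $\Delta,\eta,k$, then $\int_{[0,1]^n}\prod_e\Phi_e$ can be approximated to relative error $\eps$ in deterministic time $(n/\eps)^{O(1)}$.
\end{thm}

Our results do not cover strong interactions on graphs of exponential growth. The table compares the bounds for pair interactions on a lattice with $r=s=2$, ignoring subpolynomial factors.

\begin{center}
{\renewcommand{\arraystretch}{1.3}%
\begin{tabular}{c|c|c|c}
\hline
reference & algorithm & interactions & time\\
\hline
\cite{GS24,Bar26} & deterministic & weak & quasi-polynomial\\
this paper & deterministic & any fixed $L/\mu$ & $n^2\eps^{-1}$ (tight)\\
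\hline
\cite{GLL20} & randomized & any fixed $L/\mu$ & $n^{7/3}\eps^{-2}$\\
this paper & randomized & any fixed $L/\mu$ & $n^{4/3}\eps^{-2/3}$ (tight)\\
\hline
\end{tabular}}
\end{center}

\section{Reduction to a finitely dependent distribution}\label{sec:reduction}

In this section we construct $Q$ and factor $e^{-f}/Q$. By decreasing $\eps$ by a constant factor, we may assume that $K$ exceeds any given constant. Set
\[
b=\lceil K\rceil,\qquad \Omega=[-b,b),\qquad R=\lceil K^\beta\rceil,\qquad h=2^{-R}.
\]
Every fixed power of $K$ is $e^{o(R)}$. For $U\subseteq V$ define
\[
F_U(x)=-\log\int_{\Omega^U}e^{-f(y_U,\,x_{V\setminus U})}\,\dif y_U .
\]
Then $F_\emptyset=f$ and $F_V=-\log Z_\Omega$, where $Z_\Omega$ is the integral of $e^{-f}$ over $\Omega^V$. We say that $(U,x)$ and $(U',x')$ \emph{agree} on a set $S$ if $U\cap S=U'\cap S$ and $x=x'$ on $S\setminus U$. The key estimate says that $\partial_vF_U(x)$ hardly depends on what happens far from $v$. Let $\theta>0$ solve $\Lambda(\cosh\theta-1)=\mu/2$.

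\begin{lemma}[Decay bound]\label{lem:decay}
Let $x,x'\in\Omega^V$ and let $\rho\ge1$ be an integer. If $(U,x)$ and $(U',x')$ agree on $B(v,\rho)$, then
\[
|\partial_vF_U(x)-\partial_vF_{U'}(x')|=O\big(b\,e^{-\theta\rho/2}\big).
\]
\end{lemma}

\begin{proof}
If $v\in U$, both derivatives vanish. Otherwise $\partial_vF_U(x)$ is the mean of $\partial_vf$ under the density proportional to $e^{-f}$ on $\Omega^U$, with the other coordinates frozen at $x$. Let $U_0=U\cap B(v,\rho)$, and condition both measures on the coordinates outside $U_0$. Each becomes a mixture of measures whose free set is $U_0$. All frozen values lie in $\Omega$, and they coincide on $B(v,\rho)\setminus U_0$. So it suffices to treat the case $U=U'\subseteq B(v,\rho)$.

Put $w_u=e^{-\theta\dist(u,v)}$ and $\norm z_w^2=\sum_uw_u^2z_u^2$. These weights preserve half of the strong convexity.

\begin{claim}[Weighted convexity]\label{claim:weighted}
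For all $y,y'\in\R^n$,
\[
\sum_uw_u^2(y_u-y'_u)\big(\partial_uf(y)-\partial_uf(y')\big)\ge\frac\mu2\norm{y-y'}_w^2 .
\]
\end{claim}

\noindent We prove the claim in Section~\ref{subsec:claim}.

Replace the constraint $y_u\in\Omega$ on the free coordinates by the convex penalty $P(y_u)=\lambda(|y_u|-b)_+^2$. Our bound will not depend on $\lambda$, and the constrained means are recovered as $\lambda\to\infty$ by dominated convergence. Consider the diffusion
\[
\dif X_u=-\big(\partial_uf(X)+P'(X_u)\big)\,\dif t+\sqrt2\,\dif \mathsf B_u\qquad(u\in U),
\]
with the other coordinates frozen at $x$. Let $X'$ solve the same equation with the same Brownian motion $\mathsf B$ and with frozen values $x'$. Start each process from its stationary law, which is the corresponding penalized measure.

Let $Y$ equal $X'$ on $U$ and $x$ elsewhere, and put $\delta(t)=\norm{X-Y}_w$. The vectors $Y$ and $X'$ differ only outside $B(v,\rho)$. So for $u\in U$, the difference $\partial_uf(Y)-\partial_uf(X')$ vanishes unless $\dist(u,v)=\rho$, and it is at most $2b\Lambda$ in absolute value. The $w$-norm of these differences over $U$ is therefore at most
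\[
\zeta=2b\Lambda e^{-\theta\rho}\sqrt{A\rho^D}.
\]
The noise cancels in $X-Y$, and $P'$ is nondecreasing. Claim~\ref{claim:weighted} and the Cauchy--Schwarz inequality give
\[
\frac{\dif}{\dif t}\delta^2\le-\mu\delta^2+2\zeta\delta\le-\frac\mu2\delta^2+\frac{2\zeta^2}{\mu}.
\]
Hence $\delta(t)^2\le e^{-\mu t/2}\delta(0)^2+4\zeta^2/\mu^2$. The function $\partial_vf$ depends only on $B(v,1)$, where $Y=X'$ and $w_u\ge e^{-\theta}$. Thus $|\partial_vf(X)-\partial_vf(X')|\le\Lambda e^\theta\delta(t)$. Taking expectations and letting $t\to\infty$, we find that the two means differ by $O(\zeta)=O(be^{-\theta\rho/2})$.
\end{proof}

The same claim shows that the box carries almost all of the mass.

\begin{lemma}\label{lem:box}
We have $0\le\log Z-\log Z_\Omega\le\eps/4$.
\end{lemma}

\begin{proof}
Let $X$ have density $e^{-f}/Z$. Integration by parts gives $\Exp[X_u\partial_uf(X)]=1$. By Claim~\ref{claim:weighted} with $y'=0$, we get $\Exp X_v^2\le(2/\mu)\sum_uw_u^2=O(1)$. Strongly logconcave measures satisfy $\Pr(|X_v-\Exp X_v|\ge t)\le2e^{-\mu t^2/2}$ \cite{L01}. So $\Pr(X_v\notin\Omega)\le e^{-K}/8=\eps/(8n)$, and a union bound gives $Z_\Omega/Z\ge1-\eps/8$.
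\end{proof}

We now define $Q$. Color $V$ greedily with at most $AR^D$ colors so that distinct vertices within distance $R$ get different colors. Renumber the vertices in order of color. Let $[x]$ be $x$ with each coordinate rounded down to a multiple of $h$, and let $\widehat F_U$ be defined like $F_U$ with $f([\,\cdot\,])$ in place of $f$. Let $x^v$ be $x$ with the coordinates outside $B(v,R)$ set to zero. Put
\begin{equation}\label{eq:q}
U_v=\{u\in B(v,R):u\ge v\},\qquad
q_v(x)=\exp\Big(\widehat F_{U_v}(x^v)-\widehat F_{U_v\setminus\{v\}}(x^v)\Big).
\end{equation}
As a function of $x_v\in\Omega$, this is a probability density. Apart from $x_v$, it depends only on the variables $u<v$ in $B(v,R)$, which we call the \emph{parents} of $v$. So $Q=\prod_vq_v$ is a probability density on $\Omega^V$. Terms of $f$ that do not meet $U_v$ cancel in \eqref{eq:q}, and the integrals are finite sums. Hence $q_v$ can be tabulated in time $(2b/h)^{O(R^D)}=\exp(O(R^{D+1}))$.

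To sample $X\sim Q$, draw independent uniform numbers $\xi_v$, and obtain $X_v$ from $\xi_v$ and the values of its parents. A parent has a strictly smaller color. So all ancestors of $v$ lie in $B(v,AR^{D+1})$, and $X_v$ is a function of the $\xi_u$ in that ball.

Finally, let
\[
W(x)=f([x])+\sum_u\log q_u(x),\qquad
g_v(x)=W(x_1,\dots,x_v,0,\dots,0)-W(x_1,\dots,x_{v-1},0,\dots,0).
\]

\begin{lemma}[Factorization]\label{lem:factor}
We have
\begin{equation}\label{eq:factor}
Z_\Omega=e^{-W(0)}\;\Exp_Q\Big[\prod_{v\in V}e^{-g_v(X)}\prod_{a\in\cA}e^{f_a([X])-f_a(X)}\Big].
\end{equation}
Each $g_v$ depends only on the coordinates of $[x]$ in $B(v,2R)$, and $|g_v|\le e^{-c_0R}$ on $\Omega^V$ for a constant $c_0>0$.
\end{lemma}

\begin{proof}
The identity follows from $Qe^{-W}=e^{-f([\,\cdot\,])}$ and $W=W(0)+\sum_vg_v$. Only $O(R^D)$ summands of $W$ involve $x_v$, and they depend only on $B(v,2R)$. This gives the locality of $g_v$.

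To bound $g_v$, let $p_u$ be given by \eqref{eq:q} with $F$ in place of $\widehat F$, and let $W^\circ=f+\sum_u\log p_u$. On the box we have $\norm{\nabla f_a}=O(b)$, so $|f_a([x])-f_a(x)|=O(bh)$ and $|\log q_u-\log p_u|=O(R^Dbh)$. Therefore
\begin{equation}\label{eq:g}
|g_v|\le b\sup_{\Omega^V}|\partial_vW^\circ|+O(R^{2D}bh).
\end{equation}
We compare $p_u$ with the exact conditional density $p_u^*=\exp(F_{\{u,\dots,n\}}-F_{\{u+1,\dots,n\}})$. Since $\sum_u\log p^*_u=-\log Z_\Omega-f$,
\[
\partial_vW^\circ=\sum_u\big(\partial_v\log p_u-\partial_v\log p^*_u\big).
\]

Suppose $\dist(u,v)\le R/2$. Then $(U_u,x^u)$ and $(\{u,\dots,n\},x)$ agree on $B(v,\lfloor R/2\rfloor)$, and they still agree when $u$ is removed from both sets. By Lemma~\ref{lem:decay}, the summand is $O(be^{-\theta R/4})$.

Suppose $\dist(u,v)=m>R/2$. Removing $u$ from a set changes nothing on $B(v,m-1)$. So Lemma~\ref{lem:decay} bounds $\partial_v\log p_u^*$ by $O(be^{-\theta m/2})$. The same bound holds for $\partial_v\log p_u$, which is zero if $m>R$. Both vanish if $m=\infty$.

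Summing over $u$ with the growth bound gives $|\partial_vW^\circ|=O(bR^De^{-\theta R/4})$. The lemma now follows from \eqref{eq:g}.
\end{proof}

\subsection{Proof of Claim~\ref{claim:weighted}}\label{subsec:claim}

\begin{proof}[Proof of Claim~\ref{claim:weighted}]
Let $z=y-y'$ and $H=\int_0^1\nabla^2f(y'+tz)\,\dif t$, so that $\nabla f(y)-\nabla f(y')=Hz$. By the symmetry of $H$, the left side of the claim equals
\[
\sum_{u,u'}H_{uu'}z_uz_{u'}\frac{w_u^2+w_{u'}^2}2
=\sum_{u,u'}H_{uu'}(w_uz_u)(w_{u'}z_{u'})+\frac12\sum_{u,u'}H_{uu'}z_uz_{u'}(w_u-w_{u'})^2 .
\]
The first sum is at least $\mu\norm z_w^2$. Only adjacent pairs contribute to the second, and for them $(w_u-w_{u'})^2\le2(\cosh\theta-1)w_uw_{u'}$. The absolute row sums of $H$ are at most $\Lambda$. So the second term is at most $\Lambda(\cosh\theta-1)\norm z_w^2=\frac\mu2\norm z_w^2$ in absolute value.
\end{proof}

\section{The algorithms}

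In this section we expand the logarithm of the expectation in \eqref{eq:factor}, bound the cost of one term, and prove Theorem~\ref{thm:upper}.

Index the factors in \eqref{eq:factor} by $\cI=V\sqcup\cA$, in any order, and note that $|\cI|=O(n)$. The \emph{site} of $v\in V$ is $v$, and the site of $a\in\cA$ is any fixed element of $S_a$. Each factor is a function of the $\xi_u$ within distance $\ell=AR^{D+1}+2R$ of its site. Call two indices \emph{neighbors} if their sites are within distance $2\ell$. Two families of factors with no neighboring pair between them are independent under $Q$. Each index has at most $\Gamma=K^{O(1)}$ neighbors, counting itself.

We split each factor, minus $1$, into \emph{pieces} $\varphi_{i,j}$, where $j\ge0$ is the \emph{level}. For $v\in V$ there is one piece, $\varphi_{v,0}=e^{-g_v}-1$. For $a\in\cA$ let $\psi_a(x)=e^{f_a([x])-f_a(x)}-1$. On each grid cube of side $h$, this function is $C^s$, has size $O(bh)$, and has derivatives of order $s$ bounded by $O(b^s)$. For $j\ge1$, let $\Pi_j$ be tensor-product Lagrange interpolation on each grid cube of side $h^j$, with $s$ equally spaced interior nodes per coordinate. This operator has norm $O(1)$ and reproduces polynomials of degree less than $s$. Taylor's theorem then gives $|\psi_a-\Pi_j\psi_a|=O(b^sh^{sj})$. Define
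\[
\varphi_{a,0}=\Pi_1\psi_a,\qquad\varphi_{a,j}=\Pi_{j+1}\psi_a-\Pi_j\psi_a\quad(j\ge1).
\]
Then $\psi_a=\sum_{j\ge0}\varphi_{a,j}$. The piece $\varphi_{a,j}$ is a polynomial on each grid cube of side $h^{j+1}$, and $O(1)$ queries suffice to evaluate it at a point. For a constant $c>0$,
\begin{equation}\label{eq:pieces}
|\varphi_{i,0}|\le e^{-cR},\qquad|\varphi_{i,j}|\le K^{s+1}h^{sj}\le 1\quad(j\ge1).
\end{equation}

A \emph{moment} is the $Q$-expectation of a product of pieces with distinct indices $i$. Its \emph{total level} is the sum of their levels.

\begin{lemma}[Expansion]\label{lem:expansion}
There is an $M=O(K/R)$ such that $\log Z_\Omega+W(0)$ is within $\eps/4$ of a sum of $nK^{O(M)}$ terms, which can be listed in time $nK^{O(M)}$. Each term is a known coefficient in $[-1,1]$ times a product of moments, with at most $M$ pieces in all. The total level $J$ of each moment satisfies
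\begin{equation}\label{eq:budget}
h^{-J}\le(n/\eps)^{1/s}\exp\big(O(K^{1-\beta}\log K)\big).
\end{equation}
\end{lemma}

\begin{proof}
Let $\tau=\lceil2s/c\rceil$. For complex $z$ and $T\subseteq\cI$ put
\[
Y_i(z)=z\varphi_{i,0}+\sum_{j\ge1}z^{\tau j}\varphi_{i,j},\qquad
\Xi_T(z)=\Exp_Q\prod_{i\in T}\big(1+Y_i(z)\big).
\]
Then $\Xi_\cI(0)=1$, and $\Xi_\cI(1)=e^{W(0)}Z_\Omega$ by Lemma~\ref{lem:factor}. Let $z_0=(h^{-s}K^{-C})^{1/\tau}$ for a constant $C$, so that $2\le z_0\le e^{cR/2}$. If $C$ is large enough, \eqref{eq:pieces} gives, for $|z|\le z_0$,
\[
|Y_i(z)|\le e^{-cR/2}+\sum_{j\ge1}K^{s+1-Cj}\le\frac1{12\Gamma}.
\]

We show by induction on $|T|$ that, on this disk, $\Xi_T\ne0$ and
\begin{equation}\label{eq:ratio}
\Big|\frac{\Xi_T}{\Xi_{T\setminus\{i\}}}-1\Big|\le\frac1{2\Gamma}\qquad\text{for all }i\in T.
\end{equation}
Expand the product over subsets of $T$, and group the subsets containing $i$ by the connected component $\gamma$ of $i$ in the neighbor graph. By independence,
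\[
\Xi_T-\Xi_{T\setminus\{i\}}=\sum_{\gamma}\Exp_Q\Big[\prod_{i'\in\gamma}Y_{i'}\Big]\;\Xi_{T\setminus N(\gamma)},
\]
where $N(\gamma)$ consists of $\gamma$ and its neighbors. The induction hypothesis gives
\[
|\Xi_{T\setminus N(\gamma)}/\Xi_{T\setminus\{i\}}|\le\big(1-1/(2\Gamma)\big)^{-\Gamma|\gamma|}\le2^{|\gamma|}.
\]
In a graph of degree at most $\Gamma$, at most $(e\Gamma)^{m-1}$ connected sets of size $m$ contain a given vertex. So the left side of \eqref{eq:ratio} is at most $\sum_{m\ge1}(e\Gamma)^{m-1}(6\Gamma)^{-m}\le1/(2\Gamma)$, which completes the induction.

Write $\Xi_{\le i}$ and $\Xi_{<i}$ for the initial segments of $\cI$. By \eqref{eq:ratio}, $\log\Xi_\cI=\sum_i\log(\Xi_{\le i}/\Xi_{<i})$ is analytic and bounded by $|\cI|$ for $|z|<z_0$. By Cauchy's estimate, its Taylor polynomial of degree
\[
M=\big\lceil\log(4|\cI|/\eps)/\log z_0\big\rceil=O(K/R)
\]
has error at most $|\cI|z_0^{-M}\le\eps/4$ at $z=1$.

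Next we localize this polynomial. Replace each $Y_i$ by $t_iY_i$ and regard $\log\Xi_T$ as a power series in the $t_i$. If a set of indices is disconnected, setting all other variables to zero makes $\Xi_T$ factor. So only monomials with connected support occur. Since $Y_i(0)=0$, a monomial that contributes modulo $z^{M+1}$ has at most $M$ indices. The monomials of $\log\Xi_{\le i}-\log\Xi_{<i}$ all contain $t_i$. Hence, if $T_i$ is the set of $i'\le i$ within $M$ steps of $i$ in the neighbor graph,
\[
\log\Xi_{\le i}-\log\Xi_{<i}\equiv\log\Xi_{T_i}-\log\Xi_{T_i\setminus\{i\}}\pmod{z^{M+1}}.
\]
By the growth bound, $|T_i|=O((M\ell)^D)=K^{O(1)}$.

Expand both logarithms on the right as $\sum_{m\ge1}(-1)^{m-1}(\Xi-1)^m/m$, keep the terms of degree at most $M$ in $z$, and set $z=1$. Each term is specified by a sequence of at most $M$ pieces, cut into consecutive groups that form moments. There are $K^{O(1)}$ pieces to choose from, and so $K^{O(M)}$ terms for each $i$. Finally, every moment has $\tau J\le M$, whence
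\[
\log h^{-J}\le\frac{MR\log2}{\tau}\le\frac{(K+O(1))R\log2}{sR\log2-C\log K}+R
=\frac Ks+O\Big(\frac{K\log K}R+R\Big).
\]
This is \eqref{eq:budget}.
\end{proof}

A moment may involve more than $\log n$ variables. We first replace it by a finite sum in which each variable has its own resolution, and then cut the sum along a small separator.

\begin{lemma}[Cost of a moment]\label{lem:moment}
Given the tables of the $q_v$, a moment with at most $M$ pieces and total level $J$ can be computed exactly in time $h^{-rJ}\exp(O(K^{1-\beta}))$.
\end{lemma}

\begin{proof}
Let $T\subseteq V$ consist of the variables of the pieces and all their ancestors. Then
\[
|T|\le MA\ell^D=O\big(KR^{D(D+1)-1}\big).
\]
The moment is the integral over $\Omega^T$ of the product of the pieces and of the $q_u$ with $u\in T$. Each of these functions depends on a set of diameter at most $4R$, and can be evaluated in time $K^{O(1)}$.

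Let $j(u)$ be the largest level of a piece involving $u$, or $0$ if there is none. A piece of positive level involves at most $r$ variables, so $\sum_uj(u)\le rJ$. As a function of $x_u$, the integrand is a polynomial of degree at most $\Delta(s-1)$ on each grid interval of length $h^{j(u)+1}$. An interpolatory rule with $\Delta s$ interior nodes per interval integrates it exactly. The moment is therefore a finite weighted sum in which $x_u$ takes $e^{O(R)}h^{-j(u)}$ values.

We find the separator by growing balls, as in \cite{A85}. Let $\alpha=K^{-1/(D+1)}$ and start with $T'=T$. While $T'$ is nonempty, pick $u\in T'$ and take the least integer $m\ge0$ with
\[
|T'\cap B(u,4R(m+1))|\le(1+\alpha)\,|T'\cap B(u,4Rm)|.
\]
Declare $T'\cap B(u,4Rm)$ to be a \emph{part}, put the rest of $T'\cap B(u,4R(m+1))$ into a set $\Sigma$, and delete both from $T'$. At the end $|\Sigma|\le\alpha|T|$, and different parts are more than $4R$ apart. Since $(1+\alpha)^m\le|T|$, each part $C'$ has size $O((R\alpha^{-1}\log K)^D)$. Hence
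\[
R\,(|\Sigma|+|C'|)=O\Big(K^{D/(D+1)}\big(R^{D(D+1)}+R^{D+1}\log^DK\big)\Big)=O(K^{1-\beta}),
\]
because $\beta D(D+1)+\beta$ and $\beta(D+2)$ are both at most $\beta(D+1)^2=1/(2(D+1))$.

No function in the product meets two parts. So once the variables in $\Sigma$ are fixed, the sum factors over the parts. The cost is at most
\[
K^{O(1)}\max_{C'}\prod_{u\in\Sigma\cup C'}e^{O(R)}h^{-j(u)}\le h^{-rJ}\exp\big(O(K^{1-\beta})\big).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The coloring, the tables and $W(0)$ take time $n\exp(O(R^{D+1}))$. The deterministic algorithm evaluates every moment of Lemma~\ref{lem:expansion} by Lemma~\ref{lem:moment}, forms the sum, and subtracts $W(0)$. By Lemmas~\ref{lem:box} and~\ref{lem:expansion}, its error is at most $\eps/2$. The running time follows from \eqref{eq:budget} and $K^{O(M)}=\exp(O(K^{1-\beta}\log K))$.

For the randomized algorithm, let $N_0=(\sqrt n/\eps)^{2r/(2s+r)}$ and $N=\lceil N_0K^{C_1M}\rceil$ for a constant $C_1$. Compute a moment exactly if $h^{-rJ}\le N_0$. Otherwise estimate it by the mean of $N$ independent samples, using fresh samples for each occurrence of the moment. One sample requires only the variables in $T$ and takes time $e^{O(R)}$. This gives the stated running time.

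By \eqref{eq:pieces}, a sampled product is bounded by $K^{O(M)}h^{sJ}\le K^{O(M)}N_0^{-s/r}$. Since $N_0^{-1-2s/r}=\eps^2/n$, each estimate has variance at most
\[
K^{O(M)}N_0^{-2s/r}/N\le K^{O(M)-C_1M}\,\eps^2/n .
\]
The estimates are independent and unbiased, and they lie in $[-1,1]$, as do the exact moments. So each product is unbiased, and its variance is at most the sum of the variances of its factors. The output therefore has the deterministic output as its mean, and variance at most $K^{O(M)-C_1M}\eps^2$. This is at most $\eps^2/16$ for large $C_1$, and Chebyshev's inequality finishes the proof.
\end{proof}

\section{Lower bounds}

We prove Theorem~\ref{thm:lower} by hiding small bumps in a Gaussian. Split $V$ into $n/r$ blocks of size $r$, with one term per block. Fix a smooth nonzero function $\chi\ge0$, supported inside $(0,1)^r$, whose partial derivatives of order at most $s$ are bounded by $(L-\mu)/(2r)$. For an integer $k\ge1$, divide $[0,1]^r$ into $k^r$ equal cubes, indexed by their lower corners $y$. Given bits $\sigma_{a,y}\in\{0,1\}$, put
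\[
f_a(x)=\frac{\mu+L}4\norm x^2+\sum_y\sigma_{a,y}\,k^{-s}\chi\big(k(x-y)\big).
\]
The bumps have disjoint supports and change the Hessian by at most $(L-\mu)/2$ in operator norm. So $f$ is admissible. There are $P=(n/r)k^r$ bits, and the answer to a query depends on at most one of them.

\begin{lemma}\label{lem:bump}
There is a $\gamma=\Omega(k^{-s-r})$ such that changing any bit from $0$ to $1$ decreases $\log Z$ by at least $\gamma$, whatever the other bits are.
\end{lemma}

\begin{proof}
The integral $Z$ is a product of $r$-dimensional integrals, each of which is $O(1)$. On $[0,1]^r$ the integrand of a block is bounded below by a constant. The new bump has height $O(1)$ and integral $\Theta(k^{-s-r})$, so it lowers the integral of its block by $\Omega(k^{-s-r})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose a deterministic algorithm makes at most $P/2$ queries when all bits are $0$. Setting the unseen bits to $1$ does not change its output, but changes $\log Z$ by at least $\gamma P/2=\Omega(nk^{-s})$. This exceeds $2\eps$ for $k=\lfloor c'(n/\eps)^{1/s}\rfloor$ with $c'$ small. Hence more than $P/2=\Omega(n(n/\eps)^{r/s})$ queries are needed.

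For a randomized algorithm with at most $P/2$ queries, choose the bits uniformly at random. Condition on the algorithm's own randomness and on the bits it has seen. The output is then fixed, and the remaining $P'\ge P/2$ bits are uniform. We argue as in \cite{E45}. By Lemma~\ref{lem:bump}, the assignments that put $\log Z$ in a given half-open interval of length $\gamma$ form an antichain. By Sperner's theorem they have probability at most $1/\sqrt{P'}$. So the algorithm succeeds with probability at most
\[
\frac{2\eps/\gamma+1}{\sqrt{P/2}}=O\Big(\frac{\eps\,k^{s+r/2}}{\sqrt n}+\frac1{\sqrt P}\Big).
\]
This is below $3/4$ for $k=\lfloor c'(\sqrt n/\eps)^{2/(2s+r)}\rfloor$, when $c'$ is small and $n/\eps$ is large. For this $k$ we have $P=\Omega(n(\sqrt n/\eps)^{2r/(2s+r)})$.
\end{proof}

\section{Weak interactions on arbitrary hypergraphs}

In this section we prove Theorem~\ref{thm:GS}. Here the uniform measure can serve as $Q$, so no growth condition is needed. To cover the full range \eqref{eq:GS}, we use Barvinok's angle argument \cite{Bar16} in place of \eqref{eq:ratio}. Let $\omega=\frac12\log(1+1/\eta)$.

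\begin{lemma}\label{lem:angle}
Let $u_e:[0,1]^e\to\mathbb C$ be measurable, and suppose that any two values of $u_e$ differ by at most $1.2\,\omega/\Delta$. Then $\int_{[0,1]^n}\exp(\sum_eu_e)\ne0$.
\end{lemma}

\begin{proof}
Integrate over $m$ variables and fix the rest. We show by induction on $m$ that the result is nonzero, and that changing one fixed variable rotates it by an angle of at most $1/\eta$. Changing one variable multiplies the integrand by $e^{d}$, where $|d|\le1.2\,\omega\le0.6/\eta$. This settles $m=0$.

We use the following fact. Nonzero complex numbers with pairwise angles at most $1$ lie in a sector of opening $1$. So the modulus of their average is at least $\cos(1/2)$ times the average of their moduli. For $m\ge1$, applying this to one integration variable shows that the integral is nonzero.

Now change a fixed variable $v$. The factor $e^d$ depends only on the neighbors of $v$. If all of them are fixed, we are done. Otherwise let $y$ be the at most $\eta$ neighbors that are integrated, and let $G(y)$ be the integral over the other free variables before the change. By induction, the values $G(y)$ have pairwise angles at most $1$. Hence
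\[
\bigg|\frac{\int e^{d(y)}G(y)\,\dif y}{\int G(y)\,\dif y}-1\bigg|
\le\frac{(1+1/\eta)^{0.6}-1}{\cos(1/2)}\le\frac{0.7}\eta .
\]
The rotation is at most $\arcsin(0.7/\eta)\le1/\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GS}]
Let $u_e=\log(\Phi_e/\Phi_e(0))$. By \eqref{eq:GS}, this function is $k$-Lipschitz and has oscillation at most $\omega/\Delta$. Let $u_{e,j}(x)$ be its value at $x$ rounded down to the grid of mesh $2^{-j}$. For a constant $j_0$ put
\[
u_e^z=z\,u_{e,j_0}+\sum_{j>j_0}z^j(u_{e,j}-u_{e,j-1}),\qquad
Z_S(z)=\int_{[0,1]^n}\exp\Big(\sum_{e\in S}u_e^z\Big),
\]
where $S$ is a set of edges. If $E$ is the set of all edges, the desired integral is $Z_E(1)\prod_e\Phi_e(0)$.

For $|z|\le1.1$, two values of $u_e^z$ differ by at most $1.1\,\omega/\Delta+O(0.55^{j_0})$. This is at most $1.2\,\omega/\Delta$ for large $j_0$, so $Z_E(z)\ne0$ by Lemma~\ref{lem:angle}. Also $Z_E(0)=1$ and $\log|Z_E(z)|\le O(n)$. By the Borel--Carath\'eodory inequality, the $m$th Taylor coefficient of $\log Z_E$ is $O(n\cdot1.1^{-m})$. It therefore suffices to compute $M=O(\log(n/\eps))$ coefficients.

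We have $\log Z_E=\sum_{S\subseteq E}\lambda_S$, where $\lambda_S=\sum_{S'\subseteq S}(-1)^{|S\setminus S'|}\log Z_{S'}$. If each $u_e^z$ is multiplied by a variable $t_e$, then $\lambda_S$ collects the monomials with support exactly $S$. As in Lemma~\ref{lem:expansion}, it vanishes unless $S$ is connected, and it is divisible by $z^{|S|}$. There are $ne^{O(M)}$ connected sets of at most $M$ edges, and they can be listed in time $(n/\eps)^{O(1)}$ \cite{PR17}. So it remains to compute $Z_S$ modulo $z^{M+1}$ in time $e^{O(M)}$ when $|S|\le M$.

The coefficient of $z^m$ in $\exp(u_e^z)$ is a step function on the grid of mesh $2^{-m-j_0}$. The required coefficients of $Z_S$ are sums of integrals of products of these step functions, indexed by the at most $4^M$ tuples $(m_e)_{e\in S}$ with $\sum_em_e\le M$. An edge has at most $\eta+1$ variables. So each integral is a finite sum over at most
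\[
\prod_{e\in S}2^{(\eta+1)(m_e+j_0)}=e^{O(M)}
\]
grid points. The total time is $(n/\eps)^{O(1)}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFFGW24} K.~Anand, W.~Feng, G.~Freifeld, H.~Guo, and J.~Wang. Approximate counting for spin systems in sub-quadratic time. In \emph{ICALP}, 2024.

\bibitem{AK91} D.~Applegate and R.~Kannan. Sampling and integration of near log-concave functions. In \emph{STOC}, 1991.

\bibitem{A85} B.~Awerbuch. Complexity of network synchronization. \emph{J. ACM}, 32, 1985.

\bibitem{Bak59} N.~S. Bakhvalov. On the approximate calculation of multiple integrals (1959). English translation in \emph{J. Complexity}, 31, 2015.

\bibitem{BF87} I.~B\'ar\'any and Z.~F\"uredi. Computing the volume is difficult. \emph{Discrete Comput. Geom.}, 2, 1987.

\bibitem{Bar16} A.~Barvinok. \emph{Combinatorics and Complexity of Partition Functions}. Springer, 2016.

\bibitem{Bar26} A.~Barvinok. Computing Gaussian and exponential integrals in $\R^n$. arXiv:2606.23556, 2026.

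\bibitem{BR24} F.~Bencs and G.~Regts. Approximating the volume of a truncated relaxation of the independence polytope. Preprint, 2024.

\bibitem{CFGZZ24} X.~Chen, W.~Feng, H.~Guo, X.~Zhang, and Z.~Zou. Deterministic counting from coupling independence. arXiv:2410.23225, 2024.

\bibitem{CT73} J.-M. Combes and L.~Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.}, 34, 1973.

\bibitem{D96} R.~L. Dobrushin. Estimates of semi-invariants for the Ising model at low temperatures. In \emph{Topics in Statistical and Theoretical Physics}. AMS, 1996.

\bibitem{DFK91} M.~Dyer, A.~Frieze, and R.~Kannan. A random polynomial-time algorithm for approximating the volume of convex bodies. \emph{J. ACM}, 38, 1991.

\bibitem{E45} P.~Erd\H{o}s. On a lemma of Littlewood and Offord. \emph{Bull. Amer. Math. Soc.}, 51, 1945.

\bibitem{GS24} D.~Gamarnik and D.~Smedira. Integrating high-dimensional functions deterministically. arXiv:2402.08232, 2024.

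\bibitem{GLL20} R.~Ge, H.~Lee, and J.~Lu. Estimating normalizing constants for log-concave distributions: algorithms and lower bounds. In \emph{STOC}, 2020.

\bibitem{GN24} H.~Guo and Vishvajeet~N. Deterministic approximation for the volume of the truncated fractional matching polytope. Preprint, 2024.

\bibitem{H01} S.~Heinrich. Multilevel Monte Carlo methods. In \emph{Large-Scale Scientific Computing}. Springer, 2001.

\bibitem{HS94} B.~Helffer and J.~Sj\"ostrand. On the correlation for Kac-like models in the convex case. \emph{J. Stat. Phys.}, 74, 1994.

\bibitem{L01} M.~Ledoux. \emph{The Concentration of Measure Phenomenon}. AMS, 2001.

\bibitem{LV06} L.~Lov\'asz and S.~Vempala. Fast algorithms for logconcave functions: sampling, rounding, integration and optimization. In \emph{FOCS}, 2006.

\bibitem{OP90} E.~Olivieri and P.~Picco. Cluster expansion for $d$-dimensional lattice systems and finite-volume factorization properties. \emph{J. Stat. Phys.}, 59, 1990.

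\bibitem{PR17} V.~Patel and G.~Regts. Deterministic polynomial-time approximation algorithms for partition functions and graph polynomials. \emph{SIAM J. Comput.}, 46, 2017.

\bibitem{S63} S.~A. Smolyak. Quadrature and interpolation formulas for tensor products of certain classes of functions. \emph{Dokl. Akad. Nauk SSSR}, 148, 1963.

\bibitem{V88} A.~V. Vecchia. Estimation and model identification for continuous spatial processes. \emph{J. Roy. Statist. Soc. B}, 50, 1988.

\end{thebibliography}

\end{document}
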